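\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\ip}[1]{\langle #1 \rangle}
\def\D{\mathbb{D}}
\def\T{\mathbb{T}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\A{\mathcal{A}}
\def\O{\mathcal{O}}
\def\ord{\operatorname{ord}}
\def\Re{\operatorname{Re}}

\begin{document}

\title[Reducing subspaces on the polydisk]{A single multiplication operator on the Bergman space of the polydisk via boundary values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be one function holomorphic on the closed polydisk. We show that the dimension of the von Neumann algebra $\{M_\phi,M_\phi^*\}'$ on the Bergman space equals the number of irreducible proper holomorphic correspondences contained in $\phi^{-1}\circ\phi$. This is proved in every dimension provided that no ratio $z_j\partial_j\phi/z_k\partial_k\phi$, $j\neq k$, is real on the torus. On the bidisk it is also proved for every rational symbol, including the rational inner functions. For all these symbols, $M_\phi$ is reducible exactly when $\phi$ has a nontrivial automorphism or factors in some variable through a Blaschke product of order at least two.
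\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be the open unit disk, $\T$ the unit circle, and $dV$ the normalized volume on $\D^n$. The Bergman space $L^2_a$ consists of the holomorphic functions in $L^2(\D^n,dV)$. Write $\O$ for the algebra of functions holomorphic near the closed polydisk. Each $\phi\in\O$ defines a multiplication operator
$$M_\phi f=\phi f,\qquad f\in L^2_a .$$

A closed subspace reduces $M_\phi$ if it is invariant under $M_\phi$ and $M_\phi^*$. The reducing subspaces are the ranges of the projections in the von Neumann algebra
$$\A_\phi=\{M_\phi,M_\phi^*\}',$$
and $M_\phi$ is irreducible when $\A_\phi=\C I$. An absent variable only contributes a tensor factor, so \emph{we assume throughout that $\phi$ depends on every variable}.

For $n=1$ this algebra is well understood. Thomson's work \cite{Th}, see also \cite{Co}, reduces the problem to a finite Blaschke product $\phi$. Douglas, Sun and Zheng \cite{DSZ} proved that $\dim\A_\phi$ is then the number of components of the Riemann surface of $\phi^{-1}\circ\phi$, and Douglas, Putinar and Wang \cite{DPW} proved that $\A_\phi$ is abelian. The book \cite{GH} describes the subject, and \cite{GHLZ} contains recent work on infinite Blaschke products.

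For $n\geq2$ the literature has two strands. Tikaradze \cite{Ti} and Huang and Zheng \cite{HZ} extended the dimension formula to $n$-tuples of symbols with nonzero Jacobian. There the generic fiber is still discrete. For a single symbol the fibers are hypersurfaces, the eigenspaces of $M_\phi^*$ are infinite dimensional, and there is no finite list of local inverses to start from. Here the published results rest on computations with the monomial basis for particular polynomials, such as $z^kw^l$ \cite{LZ,SL}, $z^k+w^l$ \cite{DH} and $\alpha z^k+\beta w^l$ \cite{WDH}; see also \cite{GW}. The purpose of this paper is to establish the dimension formula for a single holomorphic symbol.

An \emph{admissible correspondence} of $\phi$ is an irreducible $n$-dimensional analytic subset $C$ of $\D^n\times\D^n$ such that $\phi(z)=\phi(w)$ on $C$ and both projections $C\to\D^n$ are proper. Let $q(\phi)$ be their number. For a finite Blaschke product this is the number of components counted in \cite{DSZ}. We say that $\phi$ is of \emph{inner type} if, for some $j\neq k$, the ratio $z_j\partial_j\phi/z_k\partial_k\phi$ is real on $\T^n$. This is a very restrictive condition. For $n=1$ it never holds, and for $n=2$ it means that $\phi(\T^2)$ has no interior point.

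Our main result, Theorem \ref{main}, is that
$$\dim\A_\phi=q(\phi)$$
for every $\phi\in\O$ that is not of inner type, and for every rational $\phi\in\O$ when $n=2$. The second case includes the rational inner functions in $\O$, which are the two-variable counterparts of finite Blaschke products. When $q(\phi)$ is finite we obtain an explicit basis of $\A_\phi$. Theorem \ref{factor} identifies the correspondences through a factorization $\phi=\psi(B_1(z_1),\dots,B_n(z_n))$ with finite Blaschke products $B_j$. It leads to criteria for irreducibility and commutativity. These results suggest the following.

\begin{conjecture}
The equality $\dim\A_\phi=q(\phi)$ holds for every $\phi\in\O$.
\end{conjecture}

We do not prove this for symbols of inner type when $n\geq3$, or for nonrational symbols of inner type when $n=2$.

The proof has two ingredients. First, testing against rapidly oscillating functions shows that each operator in $\A_\phi$ acts on boundary values on part of the torus. There it commutes with $\phi$, with $\bar\phi$, and with the differential operator $(\partial_1\phi\cdots\partial_n\phi)^{-1}\partial_1\cdots\partial_n$. Unless $\phi$ is of inner type, this forces the operator to be a sum of local inverses. Second, for an inner function on the bidisk, we study the poles that this differential operator creates along the critical curve.

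Several tools are borrowed. The operators attached to correspondences come from \cite{DSZ,HZ}, and the construction of the $B_j$ from \cite{Th}. Section \ref{bdry} uses standard semiclassical estimates, and Section \ref{generic} uses Cartan's method of equivalence \cite{Ol}. The vector fields in Section \ref{inner} are classical in web geometry \cite{BB}.

\section{Local inverses and admissible correspondences}

A \emph{local inverse} of $\phi$ is a biholomorphic germ $\rho$ with $\phi\circ\rho=\phi$. It is of \emph{product type} if
$$\rho(z)=(\rho_1(z_{\sigma(1)}),\dots,\rho_n(z_{\sigma(n)}))$$
for a permutation $\sigma$. The projections of an admissible correspondence $C$ are finite branched coverings. Hence, off a proper analytic subset of $\D^n$, the set $C$ is locally the union of the graphs of finitely many local inverses. These are the \emph{branches} of $C$, and they are analytic continuations of one another. We call $C$ of product type if its branches are. Summing over the branches, put
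$$\mathcal E_Cf=\sum_\rho (f\circ\rho)\det\rho' .$$

\begin{lem}\label{EC}
The operators $\mathcal E_C$ are linearly independent elements of $\A_\phi$.
\end{lem}

\begin{proof}
If $d$ is the degree of the second projection, a change of variables gives
$$\int\sum_\rho|f\circ\rho|^2|\det\rho'|^2\,dV=d\,\|f\|^2 .$$
Analytic sets are removable for square integrable holomorphic functions, so $\mathcal E_C$ is bounded on $L^2_a$. The same change of variables shows that $\mathcal E_C^*$ is the operator of the transposed correspondence. Both commute with $M_\phi$. At a generic point the branches of finitely many distinct correspondences take distinct values, so polynomial interpolation gives the independence.
\end{proof}

Write $z_j=e^{ix_j}$ on $\T^n$. An \emph{infinitesimal symmetry} of $\phi$ is a nonzero real-analytic real vector field $\sum_j a_j(x_j)\partial/\partial x_j$, defined near some point of $\T^n$, which annihilates $\phi$.

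\begin{lem}\label{infsym}
If $\phi$ has an infinitesimal symmetry, then it has infinitely many admissible correspondences of product type.
\end{lem}

\begin{proof}
Extend the field holomorphically as $\sum Z_j(z_j)\partial_j$. Solve $\sum Z_j\partial_j\phi=0$ for $Z_j$, with the other variables fixed. This shows that $Z_j$ is meromorphic near $\overline\D$. Since $Z_j/iz_j$ is real on $\T$, it is rational. A rational vector field on the sphere has a zero, and here the zeros are symmetric in $\T$. So each $Z_j$ has a zero $\beta_j\in\overline\D$.

Suppose $Z_1\not\equiv0$. The field $\sum_{j>1}Z_j\partial_j$ acts on the jets of order $m$ at $(\beta_2,\dots,\beta_n)$. Hence the Taylor coefficients of $\phi(z_1,\cdot)$ there, of order at most $m$, span a finite dimensional space invariant under $Z_1\partial_1$. For large $m$ this space contains a nonconstant function. Taking an eigenvector modulo constants, we find a nonconstant $f$, holomorphic near $\overline\D$, such that either $Z_1f'$ is constant or $Z_1f'=\mu f$ with $\mu\neq0$.

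In the first case $f(\T)$ lies in a line, which is impossible. In the second case $\mu^{-1}d\log f$ is real along $\T$. If $f$ had a zero on $\T$, the residue there would force $\mu$ to be real, and again $f(\T)$ would lie in a line. If $f$ had no zero in $\overline\D$, then $\mu^{-1}\log f$ would be constant. So $f|_\T$ has a nonzero winding number. Therefore $\mu$ is imaginary and $|f|$ is constant on $\T$.

Thus each $Z_j$ equals $\mu_jB_j/B_j'$, with $\mu_j$ imaginary or zero and $B_j$ a finite Blaschke product. At a small real time $\tau$ the flow of the field is a local inverse of $\phi$. Its graph lies in a component of $\{B_j(w_j)=e^{\tau\mu_j}B_j(z_j),\ 1\le j\le n\}$. These components are admissible, and distinct for distinct $\tau$.
\end{proof}

\section{\label{bdry}Boundary representation of operators in $\A_\phi$}

From now on we identify $f\in L^2_a$ with $F=z_1\cdots z_nf$. This does not affect $M_\phi$, and
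$$\|F\|^2=\sum_{k_1,\dots,k_n\geq1}\frac{|\hat F(k)|^2}{k_1\cdots k_n}.$$
We also regard $F$ as a distribution on $\T^n$. We use the following consequence of the edge-of-the-wedge theorem \cite{Ru}, and call it the \emph{uniqueness principle}. Suppose a function of polynomial growth is holomorphic in $\D^n$ near a point of $\T^n$, and has zero boundary values near that point. Then it vanishes identically.

Let $(f,g)=\int f\bar g\,dm$, where $dm$ is Haar measure on $\T^n$. Put
$$\delta_j=z_j\partial_j=-i\frac{\partial}{\partial x_j},\qquad \Lambda=\delta_1\cdots\delta_n,\qquad h_j=\delta_j\phi,\qquad J=h_1\cdots h_n,$$
$$b_j=2\Re h_j,\qquad \omega=b_1\cdots b_n,\qquad G=\{x\in\T^n: b_j(x)>0\text{ for all }j\}.$$

\begin{lem}
The open set $G$ is not empty.
\end{lem}

\begin{proof}
Consider the points of $\T^n$ at which $\Re\phi$ attains its maximum over $\overline\D^n$. At such a point each $h_j$ is real and nonnegative. By Hopf's lemma it vanishes only if $\phi$ is constant on the $j$-th coordinate disk through the point. Choose such a point $x$ for which $I=\{j:h_j(x)>0\}$ is maximal.

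Small rotations of the variables outside $I$ lead to maximum points with the same set $I$. By analyticity, all of $\{x_I\}\times\T^{I^c}$ consists of maximum points. So $I$ is not empty. For $j\in I$ the function $h_j(x_I,\cdot)$ is holomorphic and real on $\T^{I^c}$, hence a positive constant. Thus $b_j>0$ on $\{y\}\times\T^{I^c}$ for $j\in I$ and $y$ near $x_I$. Choose $y$ so that $\phi(y,\cdot)$ depends on all the remaining variables, and use induction on $n$.
\end{proof}

For $g\in C^\infty(\T^n)$ let
$$Rg=\sum_{k_1,\dots,k_n\geq1}k_1\cdots k_n\,\hat g(k)z^k .$$
Then $\ip{F,Rg}=(F,g)$, so $M_\phi^*Rg=R(\bar\phi g)$. Also $Ru=\Lambda u$ for $u\in\O$. For $s\geq1$ put
$$\chi_s=e^{s(\phi-\bar\phi)},\qquad T_s=e^{-sM_\phi^*}e^{sM_\phi},\qquad Q_s=\chi_s^{-1}\Lambda\chi_s=\prod_j(\delta_j+sb_j).$$
The operator $T_s$ is the Toeplitz operator with the unimodular symbol $\chi_s$. It is a contraction, and it commutes with $\A_\phi$. For $u\in\O$ the function $\Lambda_su=e^{-s\phi}\Lambda(e^{s\phi}u)$ belongs to $L^2_a$, and
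\begin{equation}\label{exact}
T_s\Lambda_su=R(\chi_su),\qquad s^{-n}\Lambda_su\to Ju\quad(s\to\infty).
\end{equation}

Below, $O(s^{-\infty})$ is a term that decays faster than every power of $s$ in every $C^N$ norm. Let $K\subset G$ be compact, and let $\kappa\in C_c^\infty((0,\infty)^n)$ equal $1$ near $b(K)$, where $b=(b_1,\dots,b_n)$. The phase of $\chi_se^{-ik\cdot x}$ has gradient $sb-k$. So integration by parts gives
\begin{equation}\label{freq}
\kappa(\delta/s)(\chi_sv)=\chi_sv+O(s^{-\infty})
\end{equation}
whenever $v$ is supported in $K$ and its derivatives grow at most polynomially in $s$. The left side is a polynomial in $z$.

\begin{lem}\label{asym}
As $s\to\infty$, the following hold.
\begin{itemize}
\item[(a)] $s^{-n}\|R(\chi_sg)\|^2\to\int_G|g|^2\omega\,dm$ for $g\in C^\infty(\T^n)$.
\item[(b)] $R(\chi_sg)=\chi_sQ_sg+O(s^{-\infty})$ for $g\in C_c^\infty(G)$.
\item[(c)] $T_s^*R(\chi_sg)\to R(\omega g/\bar J)$ in $L^2_a$ for $g\in C_c^\infty(G)$.
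\end{itemize}
\end{lem}

\begin{proof}
For a polynomial $P$ we have
$$\sum_kP(k/s)|\widehat{\chi_sg}(k)|^2=(P(\delta/s)\chi_sg,\chi_sg)\to\int P(b)|g|^2dm .$$
The limiting measure has compact support. So the sum on the left has this limit for every continuous $P$ of polynomial growth. Taking $P(\xi)=\prod\max(\xi_j,0)$ gives (a). Part (b) follows from (\ref{freq}).

For (c), let $m_t(\xi)=e^{-t\cdot\xi}\xi_1\cdots\xi_n\kappa(\xi)$ for $t\in[0,\infty)^n$. By (\ref{freq}) we may replace $R(\chi_sg)$ by $U_s=s^nm_0(\delta/s)(\chi_sg)$. Integration in polar coordinates, with radii $r_j=e^{-t_j/s}$, gives
$$\widehat{T_s^*U_s}(k)=2^nk_1\cdots k_n\int e^{-k\cdot t/s}\,\hat v_{s,t}(k)\,dt,$$
where $v_{s,t}(x)=\bar\chi_s(re^{ix})\,[m_t(\delta/s)(\chi_sg)](x)$. If $m_t(\xi)=\int\check m_t(y)e^{iy\cdot\xi}dy$, then
$$v_{s,t}(x)=\int\check m_t(y)\,\bar\chi_s(re^{ix})\chi_s(e^{i(x+y/s)})\,g(x+y/s)\,dy .$$
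The $x$-derivatives of the product of the two exponentials grow at most polynomially in $|t|+|y|$, uniformly in $s$. Every Schwartz seminorm of $m_t$ is $O(e^{-\epsilon|t|})$. So $v_{s,t}=O(e^{-\epsilon|t|})$ in every $C^N$ norm, and
$$v_{s,t}\to e^{\sum t_j(h_j-\bar h_j)}m_t(b)g=e^{-2\sum t_j\bar h_j}\omega g .$$
The integral of this limit over $t$ is $2^{-n}\omega g/\bar J$. Now (c) follows by dominated convergence.
\end{proof}

\begin{thm}\label{rep}
For each $X\in\A_\phi$ there is a bounded operator $\tilde X$ on $L^2(G,\omega\,dm)$, with $\widetilde{X^*}=\tilde X^*$, such that
\begin{itemize}
\item[(a)] $X(Ju)=J\tilde Xu$ on $G$ for $u\in\O$;
\item[(b)] $\tilde X$ commutes with multiplication by $\phi$ and by $\bar\phi$;
\item[(c)] $J^{-1}\Lambda\tilde Xg=\tilde XJ^{-1}\Lambda g$, as distributions on $G$, for $g\in C_c^\infty(G)$.
\end{itemize}
\end{thm}

\begin{proof}
Fix a free ultrafilter on the positive integers $s$. By Lemma \ref{asym}(a), the limit along it
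\begin{equation}\label{def}
(\tilde Xg,\omega g')=\lim s^{-n}\ip{XR(\chi_sg),R(\chi_sg')},\qquad g,g'\in C^\infty(\T^n),
\end{equation}
defines a bounded operator $\tilde X$, where the left side is an integral over $G$. Clearly $\widetilde{X^*}=\tilde X^*$. In the rest of the proof $g,g'\in C_c^\infty(G)$.

By (\ref{exact}) and Lemma \ref{asym}(c),
$$(\tilde Xu,\omega g)=\lim\ip{X(s^{-n}\Lambda_su),T_s^*R(\chi_sg)}=(X(Ju),\omega g/\bar J).$$
This is (a).

By Lemma \ref{asym}(b),
$$M_\phi R(\chi_sg')-R(\chi_s\phi g')=\chi_s[\phi,Q_s]g'+O(s^{-\infty}).$$
The amplitude on the right is $O(s^{n-1})$, so by (\ref{freq}) the norm is $O(s^{n/2-1})$. Since $R(\chi_s\bar\phi g)=M_\phi^*R(\chi_sg)$, formula (\ref{def}) shows that $\tilde X$ commutes with $\bar\phi$. Applying this to $X^*$ gives (b). In particular $\tilde X$ commutes with $\chi_s$.

Let $u_s=\kappa(\delta/s)(\chi_sJ^{-1}Q_sg)$. Then $Ju_s=R(\chi_sg)+O(s^{-\infty})$, and (a) gives
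\begin{equation}\label{full}
\ip{XR(\chi_sg),R(\chi_sg')}=(J\tilde XJ^{-1}Q_sg,g')+O(s^{-\infty}).
\end{equation}
The leading coefficient of $Q_s$ is $\omega$. Comparison with (\ref{def}) shows that $\tilde X$ commutes with the bounded function $\omega/J$. Taking adjoints, it also commutes with $\omega/\bar J$. Now apply (\ref{full}) to $X^*$ with $g$ and $g'$ interchanged. Up to $O(s^{-\infty})$, the left side of (\ref{full}) equals
$$(g,J\tilde X^*J^{-1}Q_sg')=\bigl(\tilde X(\bar Jg/\omega),\,\omega J^{-1}Q_sg'\bigr)=(\tilde Xg,Q_sg').$$
Two polynomials in $s$ that differ by $O(s^{-\infty})$ are equal. Hence $(J\tilde XJ^{-1}Q_sg,g')=(\tilde Xg,Q_sg')$ for all $s$. Setting $s=0$ gives (c).
\end{proof}

Given an open set $G'\subset G$ of full measure, let $\mathcal D$ be the set of differential operators $D$ with smooth coefficients on $G'$ such that
$$D\tilde Xg=\tilde XDg\ \text{ on }G'\qquad(X\in\A_\phi,\ g\in C_c^\infty(G')).$$
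This is an algebra containing $\phi$, $\bar\phi$ and $J^{-1}\Lambda$. The test functions form a core for multiplication by any smooth function on $G'$. So such a function lies in $\mathcal D$ exactly when its spectral projections commute with every $\tilde X$. In particular, a smooth function lies in $\mathcal D$ if it is a Borel function of countably many functions in $\mathcal D$.

Note that
$$J^{-1}\Lambda=(\partial_1\phi\cdots\partial_n\phi)^{-1}\partial_1\cdots\partial_n$$
commutes with composition by any local inverse of product type. Also, if $C$ is of product type, the chain rule gives $\mathcal E_C(Ju)=\pm J\sum_\rho u\circ\rho$.

\begin{lem}\label{recog}
Let $X\in\A_\phi$, and let $\eta\in\O$ have no zero on $G$. Let $\rho_1,\dots,\rho_m$ be distinct branches of admissible correspondences $C_1,\dots,C_m$ of product type. Suppose that on some open set
$$X(Ju)=J\sum_ic_i\,u\circ\rho_i\qquad(u\in\eta\,\C[z])$$
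with constants $c_i$. Then $X$ is a linear combination of the $\mathcal E_{C_i}$.
\end{lem}

\begin{proof}
Add the missing branches of the $C_i$ with coefficient zero. Continue the identity along loops that avoid the branch locus. The left side is unchanged, while the branches of each $C_i$ are permuted transitively. By interpolation, the coefficient is the same for all branches of $C_i$. So subtracting a combination of the $\mathcal E_{C_i}$ from $X$ leaves an operator $Y\in\A_\phi$ that vanishes on $J\eta\,\C[z]$.

For $g\in C_c^\infty(G)$ we have
$$R(\chi_sg)=J\eta\,\kappa(\delta/s)\bigl(\chi_s(J\eta)^{-1}Q_sg\bigr)+O(s^{-\infty}).$$
Hence $YT_s^*R(\chi_sg)=T_s^*YR(\chi_sg)\to0$, and $YR(\omega g/\bar J)=0$ by Lemma \ref{asym}(c). So every function in the range of $Y^*$ has zero boundary values on $G$. By the uniqueness principle, $Y=0$.
\end{proof}

\section{\label{generic}Local inverses on the torus}

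In this section $\phi$ is not of inner type and has no infinitesimal symmetry. Let $G'$ be the set of points of $G$ at which $h_1,\dots,h_n$ have distinct arguments. It is open and of full measure. At each of its points list the indices as $j_1,\dots,j_n$ in order of increasing $\arg h_j\in(-\pi/2,\pi/2)$. This ordering is locally constant, so
$$Y_a=|h_{j_a}|^{-1}\frac{\partial}{\partial x_{j_a}},\qquad a=1,\dots,n,$$
is a real-analytic frame on $G'$. Let $\Psi$ be the family of the real and imaginary parts of all the functions $Y_{a_1}\cdots Y_{a_m}\phi$, $m\geq0$.

\begin{lem}\label{invariants}
The family $\Psi$ is contained in $\mathcal D$.
\end{lem}

\begin{proof}
Conjugating $J^{-1}\Lambda$ by $e^{\tau\phi-\tau'\bar\phi}$ shows that $\mathcal D$ contains
$$J^{-1}\prod_j(\delta_j+\tau h_j+\tau'\bar h_j)$$
for all $\tau,\tau'\in\C$. So it contains each coefficient of this polynomial in $\tau,\tau'$.

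Put $\beta_j=\bar h_j/h_j$. The part of degree $n$ is $\prod(\tau+\tau'\beta_j)$. Hence the symmetric functions of the $\beta_j$ lie in $\mathcal D$. So do the ordered functions $\beta_{j_a}$ and $h_{j_a}/|h_{j_a}|$. Up to an operator of order zero, the part of degree $n-1$ is
$$\sum_j\ \prod_{k\neq j}(\tau+\tau'\beta_k)\;h_j^{-1}\delta_j .$$
Substitute $\tau'=1$ and $\tau=-\beta_{j_a}$, writing the functions on the left, and divide by $\prod_{k\ne j_a}(\beta_k-\beta_{j_a})$. It follows that $\mathcal D$ contains the sum of $Y_a$ and a function. Taking commutators, the functions in $\mathcal D$ are closed under $Y_a$.
\end{proof}

\begin{lem}\label{rank}
There are $F_1,\dots,F_n\in\Psi$ with $\det(Y_aF_b)\not\equiv0$.
\end{lem}

\begin{proof}
For $a\neq b$ we have $[Y_a,Y_b]=\gamma Y_a+\gamma'Y_b$ with real functions $\gamma,\gamma'$. The numbers $Y_a\phi$ and $Y_b\phi$ are independent over $\mathbb R$. So applying the bracket to $\phi$ expresses $\gamma$ and $\gamma'$ analytically through members of $\Psi$.

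Suppose the lemma fails. Near a point where $\Psi$ has maximal rank, the common kernel of the $dF$, $F\in\Psi$, is a nonzero vector bundle. Since $Y_a\Psi\subset\Psi$, the formula $\nabla_{Y_a}Z=[Y_a,Z]$ defines a connection on it. By the Jacobi identity its curvature is
$$[[Y_a,Y_b],Z]-\gamma[Y_a,Z]-\gamma'[Y_b,Z]=-(Z\gamma)Y_a-(Z\gamma')Y_b=0 .$$
So there is a nonzero analytic section $Z$ commuting with every $Y_a$. This means that the $k$-th component of $Z$ depends only on $x_k$. As $Z\phi=0$, it is an infinitesimal symmetry, which is a contradiction.
\end{proof}

\begin{thm}\label{genthm}
If $\phi$ is not of inner type and has no infinitesimal symmetry, then $\A_\phi$ is spanned by finitely many $\mathcal E_C$ with $C$ of product type.
\end{thm}

\begin{proof}
\emph{Step 1: finitely many local inverses.} Call two points of $G'$ equivalent if $\Psi$ takes the same values at them. Let $\Psi_0=(F_1,\dots,F_n)$. If $\det(Y_aF_b)\neq0$ at $x$, the same holds at every equivalent point $y$, and $\Psi_0$ is a chart near both points. The derivatives of members of $\Psi$ in this chart are rational expressions in members of $\Psi$. By analyticity, the germ $\rho$ with $\rho(x)=y$ and $\Psi_0\circ\rho=\Psi_0$ preserves all of $\Psi$. Hence it preserves each $Y_a$. So $\rho$ is a local inverse of product type whose factors preserve the orientation of $\T$.

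The graph of $\Psi_0$ is globally subanalytic. By Gabrielov's theorem \cite{Ga,vdD}, the number of connected components of the fibers of such a map is uniformly bounded. So among the points with $\det(Y_aF_b)\neq0$ we can choose $x^0$ with an equivalence class of the largest size $m$. This gives local inverses $\rho_1,\dots,\rho_m$ on a small connected neighborhood $U$ of $x^0$, with disjoint images. By maximality, the class of each $x\in U$ is $\{\rho_1(x),\dots,\rho_m(x)\}$.

\emph{Step 2: the form of $X$.} Let $X\in\A_\phi$. By Lemma \ref{invariants}, $\tilde X$ commutes with all bounded Borel functions of $\Psi$. For $f\in L^\infty(U)$, the function equal to $f\circ\rho_i^{-1}$ on each $\rho_i(U)$ and zero elsewhere is one of these. Therefore
$$\tilde Xu=\sum_ic_i\,u\circ\rho_i\quad\text{on }U$$
for some $c_i\in L^2(U)$. Apply Theorem \ref{rep}(c) to test functions supported in $\rho_i(U)$. It gives $[\Lambda,c_i]=0$. Taking commutators with the coordinates $x_k$, $k\neq j$, gives $\delta_jc_i=0$. So the $c_i$ are constant.

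The $\rho_i$ extend holomorphically near $x^0$ and map points of $\D^n$ into $\D^n$. By the uniqueness principle,
\begin{equation}\label{local}
X(Ju)=J\sum_ic_i\,u\circ\rho_i\qquad(u\in\O)
\end{equation}
on an open set $\Omega\subset\D^n$ near $x^0$.

\emph{Step 3: continuation.} Fix $i$ with $c_i\neq0$, a coordinate index $l$, and $z^0\in\Omega$. Choose a polynomial $f$ that vanishes at $\rho_{i'}(z^0)$ exactly when $i'\neq i$. The functions $m_k=X(Jfz_l^k)$ are holomorphic on $\D^n$, and bounded in $k$ at each point. By (\ref{local}), on $\Omega$ we have
$$m_k=\sum_{\nu=1}^d\alpha_\nu\lambda_\nu^k .$$
Here $\alpha_\nu\not\equiv0$, and the $\lambda_\nu$ are distinct holomorphic functions with $|\lambda_\nu|<1$. One of them is the $l$-th coordinate of $\rho_i$.

The Hankel determinant $\det(m_{j+k})_{j,k=0}^{d-1}$ is not identically zero. So Cramer's rule extends the coefficients of $P_l(z,\lambda)=\prod_\nu(\lambda-\lambda_\nu(z))$ meromorphically to $\D^n$. Where the determinant is nonzero, $P_l(z,\cdot)$ gives the minimal recurrence of the bounded sequence $m_k(z)$. Hence its roots lie in $\overline\D$, and its coefficients are bounded and extend holomorphically. The largest modulus of a root is plurisubharmonic, and it is less than $1$ on $\Omega$. So it is less than $1$ everywhere.

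Thus the graph of $\rho_i$ lies in an irreducible component $C_i$ of the set $\{P_l(z,w_l)=0,\ 1\leq l\leq n\}$. This component is $n$-dimensional and proper over the first factor. Now repeat the argument for $X^*$ at the point $\rho_i(x^0)$. Its representation contains $\rho_i^{-1}$ with a nonzero coefficient. So the same graph lies in an irreducible $n$-dimensional analytic set that is proper over the second factor. The two sets share an open piece, so they coincide, and $C_i$ is admissible.

Lemma \ref{recog} now applies. The $\rho_i$ do not depend on $X$, so the proof is complete.
\end{proof}

\section{\label{inner}Rational inner functions on the bidisk}

In this section $n=2$, the variables are $z,w$, and $\phi\in\O$ is rational, of inner type, and without infinitesimal symmetry. Let $\E$ be the exterior of $\overline\D$ in the Riemann sphere. For a rational function $f$ put $f^*(z,w)=\overline{f(1/\bar z,1/\bar w)}$.

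\begin{lem}\label{theta}
We have $\phi=\Phi(\theta)$, where $\Phi$ is rational and $\theta\in\O$ is a rational inner function which is a rational expression in $\phi$ and $\phi^*$.
\end{lem}

\begin{proof}
The Jacobian of $\phi$ and $\phi^*$ vanishes on $\T^2$, so these functions are algebraically dependent. By Gordan's extension of L\"uroth's theorem \cite{Sch}, they generate a field $\C(\theta)$. This field is stable under $*$, so after a M\"obius change $\theta\theta^*=1$.

Write $\phi=\Phi(\theta)$ and let $t_0$ be a pole of $\Phi$. The curve $\theta=t_0$ misses $\overline\D^2$. Every algebraic curve meets $\overline\D^2$ or $\overline\E^2$, so this curve is not symmetric under reflection. Hence $|t_0|\neq1$. A M\"obius map preserving $\T$ moves $t_0$ to $\infty$, and then $\theta\in\O$.
\end{proof}

The slices of $\theta$ with one variable fixed on $\T$ are nonconstant finite Blaschke products. So $z\theta_z/\theta$ and $w\theta_w/\theta$ are positive on $\T^2$, and $G$ is a union of level sets of $\theta$. Moreover,
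\begin{equation}\label{nonsep}
\theta_z/\theta_w\ \text{ is not of the form }\ f_1(z)/f_2(w).
\end{equation}
Indeed, otherwise we could normalize so that $zf_1$ and $wf_2$ are real on $\T$. Then $i(f_1^{-1}\partial_z-f_2^{-1}\partial_w)$ would be an infinitesimal symmetry.

Put $\Delta=\theta_z\theta_w$ and
$$N=\Delta^{-1}\partial_z\partial_w,\qquad c=\theta_{zw}/\Delta,$$
$$V=\tfrac12(\theta_z^{-1}\partial_z+\theta_w^{-1}\partial_w),\qquad W=\tfrac12(\theta_z^{-1}\partial_z-\theta_w^{-1}\partial_w).$$
Then $V\theta=1$, $W\theta=0$, $[V,W]=-cW$ and $N=V^2-W^2+cV$. The algebra generated by $\theta$ and $N$ therefore contains
\begin{align*}
U&=\tfrac12[N,\theta]=V+\tfrac12c,\\
L=L_0&=U^2-N=W^2+r,\qquad r=\tfrac12Vc+\tfrac14c^2,\\
L_1&=[U,L]=-2WcW+\tfrac12Nc,
\end{align*}
and all the operators $L_{k+1}=[U,L_k]$. Here $Vc$ and $Nc$ denote functions, and $WcW$ is a product of operators. Each $L_k$ is a second order operator along the fibers $\Gamma_t=\{\theta=t\}$. Its coefficient $g_k$ of $W^2$ satisfies
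\begin{equation}\label{gk}
g_0=1,\qquad g_{k+1}=Vg_k-2cg_k .
\end{equation}
Let $\mathcal L$ be the unital algebra generated by the $L_k$.

Fix $X\in\A_\phi$. For $u\in\O$ let $X'u=X(Ju)/J$, a meromorphic function on $\D^2$. By Lemma \ref{theta}, $\theta$ is almost everywhere on $\T^2$ a Borel function of $\phi$. So, with $G'=G$, both $\theta$ and $N=\Phi'(\theta)^2J^{-1}\Lambda$ lie in $\mathcal D$. Smooth functions of $\theta$ provide cutoffs that have compact support in $G$ and commute with $\tilde X$. Hence the commutation relations extend from test functions to all of $C^\infty(\T^2)$. By the uniqueness principle,
\begin{equation}\label{comm}
DX'u=X'Du\quad\text{whenever }u,\ Du\in\O,
\end{equation}
for every $D$ in the algebra generated by $\theta$ and $N$.

We next locate the poles of these operators. By (\ref{nonsep}), the divisor of $\theta_z/\theta_w$ has a component $Z$ which is not a coordinate line, that is, not a horizontal or vertical line. After interchanging the variables we may assume that it is a polar component. The function $\theta$ is not constant on $Z$, since along a fiber component that is not a coordinate line the ratio $\theta_z/\theta_w$ is generically finite. Over a generic $z\in\T$ the points of $Z$ have $w\notin\T$. The divisor is symmetric under reflection, so we may choose $Z$ to have such points with $w\in\D$. Then $Z$ meets $\D^2$, and $\theta_w=0$ on it.

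Fix a generic value $t$ for which $\Gamma_t$ contains a point $p\in Z\cap\D^2$. Generic means that $\Phi'(t)\neq0$, and that in $\overline\D^2$ the fiber is smooth and meets $\{\Delta=0\}$ only transversally, at generic points of its components. This excludes finitely many values. Let $P$ be the finite set of these intersection points.

At a point of $P$ exactly one of $\theta_z,\theta_w$ vanishes, say $\theta_w$, to order $e-1\geq1$. Let $s$ be a coordinate on the fiber, vanishing at the point, with $W=\partial/\partial s$. Since $ds=-2\theta_w\,dw$, the function $s^{1/e}$ is a local parameter. We measure orders of formal Laurent series in $s^{1/e}$ so that $\ord s=1$.

Now $c=(\partial_z\log\theta_w)/\theta_z$. If the critical curve through the point is a coordinate line, then $c$ is holomorphic there, and we put $\alpha=0$. Otherwise $c$ has a simple pole, and we put $\alpha=1/e$. Thus $c=c_0s^{-\alpha}+\cdots$, with $c_0\neq0$ if $\alpha>0$. Counting poles gives $r=O(s^{-1-\alpha})$ and $Nc=O(s^{-1-2\alpha})$. Therefore
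\begin{equation}\label{lead}
\begin{aligned}
Ls^\nu&=\nu(\nu-1)s^{\nu-2}+\cdots,\\
L_1s^\nu&=-2c_0\,\nu(\nu-1-\alpha)s^{\nu-2-\alpha}+\cdots,
\end{aligned}
\end{equation}
where the dots denote terms of higher order. From now on $e,\alpha,c_0$ refer to the point $p$, so $0<\alpha\leq\frac12$.

\begin{lem}\label{poles}
For each nonzero formal Laurent series $v$ at $p$ there is $D\in\mathcal L$ with $\ord Dv\leq-1$. If $\mu=\ord v\neq0$, one can take $D=L^j$ or $D=L^jL_1$ with $2j\leq\max(\mu,0)+3$.
\end{lem}

\begin{proof}
The second statement follows from (\ref{lead}). Use $L^j$ unless $\mu$ is a positive integer. In that case first apply $L_1$, which makes the order nonintegral.

The series with $\ord Dv>-1$ for all $D\in\mathcal L$ form an $\mathcal L$-invariant space. Its nonzero members all have order $0$, so its dimension is at most one. Suppose that it contains $v\neq0$. Then $L_kv=\lambda_kv$ with constants $\lambda_k$. We will contradict (\ref{nonsep}).

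\emph{Step 1: an algebraic differential equation.} Eliminating $W^2v$ from the equations for $L$ and $L_1$ gives a first order equation with convergent coefficients. So $v$ converges. Near a point of $\Gamma_t$ close to $p$, solve $Uu=0$ with $u=v$ on $\Gamma_t$. Then $V^k(Lu/u)=L_ku/u$ equals $\lambda_k$ on $\Gamma_t$. Hence $Lu=\lambda(\theta)u$ for a holomorphic function $\lambda$, and $L_1u=\lambda'(\theta)u$. The same elimination now gives $Wu=\gamma u$, where
$$\gamma=\gamma_0-\frac{2c\lambda(\theta)+\lambda'(\theta)}{2Wc},\qquad \gamma_0=\frac{Nc+4cr}{4Wc}.$$
It follows that $W\gamma+\gamma^2+r=\lambda(\theta)$.

Follow this identity along a nearby fiber to its point on $Z$. There $\gamma_0=O(s^{-\alpha})$ and $\gamma=\gamma_0+e\lambda s+o(s)$. So $(1-e)\lambda(\theta)$ is the restriction to $Z$ of the rational function $W\gamma_0+\gamma_0^2+r$. Thus $\lambda$ and $\gamma$ are algebraic functions.

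\emph{Step 2: an algebraic relation.} Let $F_1,F_2$ be independent solutions of $F''=\lambda F$, and put $h=F_2/F_1$. Since $N=U^2-L$, we have $N(F_i(\theta)u)=0$. So $F_i(\theta)u=a_i(z)+b_i(w)$ for some holomorphic $a_i,b_i$, and
\begin{equation}\label{nomo}
a_2(z)-h(\theta)a_1(z)=-\bigl(b_2(w)-h(\theta)b_1(w)\bigr).
\end{equation}
The equation $Wu=\gamma u$ becomes
$$a_i'/\theta_z-b_i'/\theta_w=2\gamma(a_i+b_i).$$
If $\gamma\theta_z$ depends on $w$, substituting two values of $w$ and eliminating $a_i'$ shows that the $a_i$ are algebraic. If $\gamma\theta_w$ depends on $z$, the $b_i$ are algebraic in the same way.

One of these cases occurs. Otherwise (\ref{nonsep}) forces $\gamma=0$, so that $u$ is a function of $\theta$. By $Uu=0$ the same would be true of $c$, which has a pole on $Z$.

Say the $a_i$ are algebraic. Fixing $w$ in (\ref{nomo}) shows that $h$ is algebraic. Two values of $z$ then show that the $b_i$ are algebraic too.

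\emph{Step 3: comparison of poles.} For $z_0$ on the sphere, let $k(z_0)\geq0$ be the largest order of a pole at $z_0$ of any branch of $a_1$ or $a_2$. Define $l(w_0)$ likewise for $b_1,b_2$. These are rational numbers, and only finitely many are nonzero. The functions $a_1,a_2$ are not both constant, so $k\not\equiv0$.

Take a generic $t'\in\T$, and normalize the closure of $\Gamma_{t'}$ in the product of two spheres. Consider a point of this curve over $(z_0,w_0)$, at which $z$ and $w$ have local degrees $m$ and $m'$. We can continue (\ref{nomo}) to a neighborhood of this point so as to arrive with any prescribed branch of $(a_1,a_2)$. Since $t'$ is generic, the leading poles on the left side do not cancel. Hence $k(z_0)m\leq l(w_0)m'$. By symmetry,
\begin{equation}\label{divisor}
k(z_0)m=l(w_0)m' .
\end{equation}

The curve lies in $\T^2\cup(\D\times\E)\cup(\E\times\D)$. If $k(z_0)>0$ with $z_0\in\T$, then (\ref{divisor}) would put $t'$ in a fixed finite set. So $k$ vanishes on $\T$. Suppose it is nonzero somewhere in $\D$; the case of $\E$ is symmetric. Let $M$ be a common denominator of the values of $k$ and $l$. Take finite Blaschke products $B_1$ with zeros of order $Mk(z_0)$ at the $z_0\in\D$, and $B_2$ with poles of order $Ml(w_0)$ at the $w_0\in\E$.

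By (\ref{divisor}), $B_1(z)B_2(w)$ has no zeros or poles on the part of the curve over $\D\times\E$. It has modulus one on the boundary of this part, so it is locally constant there. As this holds for generic $t'\in\T$, we get $\theta_z/\theta_w=(B_1'/B_1)/(B_2'/B_2)$. This contradicts (\ref{nonsep}).
\end{proof}

For $u\in\O$, let $Su$ be the Laurent series at $p$ of $X'u|_{\Gamma_t}$. The definition of $X'$ shows that $\ord Su>-1$. By (\ref{comm}), $S$ vanishes on $(\theta-t)\O$.

\begin{lem}\label{cont}
For each $p'\in P$ there is a linear map $S_{p'}$, from formal power series on $\Gamma_t$ at $p'$ to series at $p$ of order greater than $-1$, such that $Su=\sum_{p'}S_{p'}u$. Each $D\in\mathcal L$ commutes with $S_{p'}$ on series of sufficiently large order. Moreover $\ord S_{p'}y\geq\ord y-\mathrm{const}$.
\end{lem}

\begin{proof}
A fixed $D\in\mathcal L$ maps $\Delta^k\O$ into $\O$ when $k$ is large. By (\ref{comm}), $\ord Dv>-1$ for all $v\in S(\Delta^k\O)$. So Lemma \ref{poles} gives numbers $m_k\to\infty$ such that each nonzero element of $S(\Delta^k\O)$ has order $0$ or order at least $m_k$.

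Suppose each of these decreasing spaces contained a series $v_k=1+\cdots$. Then the $v_k$ would converge formally to a nonzero series contradicting Lemma \ref{poles}. So for large $k$ all orders are at least $m_k$.

By Cartan's Theorem B, a function in $\O$ whose restriction to $\Gamma_t$ vanishes to high enough order on $P$ lies in $\Delta^k\O+(\theta-t)\O$. Hence $Su$ depends continuously on the Taylor series of $u|_{\Gamma_t}$ at the points of $P$. These series can be prescribed to any finite order. So $S$ extends by continuity, which gives the maps $S_{p'}$ and the commutation relations.

Finally, let $y$ have large order, so that $\mu=\ord S_{p'}y>0$. Apply the operator $D$ of the second part of Lemma \ref{poles}. It lowers the order of $y$ by at most $\mu+6$. If $\ord y-\mu$ exceeded a fixed constant, we could commute the factors of $D$ with $S_{p'}$ one at a time. This would give $\ord S_{p'}Dy\leq-1$, which is impossible.
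\end{proof}

\begin{lem}\label{subst}
On series of large order, $S_{p'}$ is either zero or a constant multiple of composition with a biholomorphic germ $(\Gamma_t,p)\to(\Gamma_t,p')$. Near points other than $p$, this germ extends to a local inverse of $\theta$ of product type.
\end{lem}

\begin{proof}
Use $s$ for the coordinate at both points, and write $\alpha',c_0'$ for the constants at $p'$. Suppose $S_{p'}$ does not vanish on series of large order. By Lemma \ref{cont},
$$S_{p'}s^\nu=\sum_{j\geq m}\tau_j(\nu)s^{\nu+j}\qquad(\nu\geq\nu_0),$$
where $\nu_0$ is large and $\tau=\tau_m\not\equiv0$. By (\ref{lead}), commutation with $L$ gives
\begin{equation}\label{rec1}
(\nu+m)(\nu+m-1)\tau(\nu)=\nu(\nu-1)\tau(\nu-2).
\end{equation}
So $\tau$ is nonzero along an infinite progression. The lowest terms of $L_1S_{p'}$ and $S_{p'}L_1$ can then match only if $\alpha'=\alpha$, and in that case
\begin{equation}\label{rec2}
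c_0(\nu+m)(\nu+m-1-\alpha)\tau(\nu)=c_0'\,\nu(\nu-1-\alpha)\tau(\nu-2-\alpha).
\end{equation}

Compute $\tau(\nu)/\tau(\nu-4-\alpha)$ from (\ref{rec1}) and (\ref{rec2}) in the two possible orders. The result is that the rational function
$$\frac{(\nu-1)(\nu-2)}{(\nu+m-1)(\nu+m-2)}$$
has period $\alpha$. Therefore $m=0$. Now (\ref{rec1}) and (\ref{rec2}) show that $\tau(\nu)=\kappa\zeta^{e\nu}$ for large $\nu$, with $\kappa\neq0$ and $\zeta^{2e}=1$. Multiplying the local parameter at $p'$ by $\zeta$ changes $s$ at most by a sign. After this change we may assume that $\tau_0=\kappa$.

We claim that $\tau_j(\nu)\to0$ as $\nu\to\infty$ for each $j>0$. By induction on $j$, commutation with $L$ gives
$$(\nu+j)(\nu+j-1)\tau_j(\nu)-\nu(\nu-1)\tau_j(\nu-2)=O(1).$$
So $\sigma(\nu)=\tau_j(\nu)\Gamma(\nu+j+1)/\Gamma(\nu+1)$ satisfies $\sigma(\nu)-\sigma(\nu-2)=O(\nu^{j-2})$. Hence $\sigma(\nu)=o(\nu^j)$, which is the claim.

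Now compare the coefficients of $s^{\nu+j}$ in $L_kS_{p'}s^\nu=S_{p'}L_ks^\nu$. Divide by $\nu^2$ and let $\nu\to\infty$. It follows that $g_k$ has the same expansion at $p$ and at $p'$. By (\ref{gk}), so does every $V^kc$.

Extend the identification of the two fiber germs by the flow of $V$, starting near a point other than $p$. This gives a germ $\rho$ which preserves $V$ and $\theta$, and by analyticity also $c$. It carries $W$ to $\pm W$ on the fiber, and hence everywhere, because $[V,W]=-cW$. So $\rho$ permutes the fields $V+W$ and $V-W$, which means that it is of product type.

Composition with $\rho$ commutes with $\mathcal L$. If we subtract $\kappa$ times this composition from $S_{p'}$, the difference satisfies the same commutation relations, but now with $m>0$. By the first part of the proof it vanishes on series of large order.
\end{proof}

\begin{thm}\label{innthm}
Let $n=2$. If $\phi\in\O$ is rational, of inner type, and has no infinitesimal symmetry, then $\A_\phi$ is spanned by finitely many $\mathcal E_C$ with $C$ of product type.
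\end{thm}

\begin{proof}
We first describe the local inverses of $\theta$ of product type. The slices $\theta(\cdot,w)$ generate a field $\C(B_1)$, and any infinite set of generic values of $w$ suffices to generate it. Taking $w\in\T$ shows that the field is stable under $*$. So we may assume $|B_1|=1$ on $\T$. These slices are Blaschke products and rational functions of $B_1$, so $B_1^{-1}(\T)=\T$. Thus we may take $B_1$ to be a finite Blaschke product. Define $B_2$ in the same way, and write $\theta=\psi\circ B$ with $B=(B_1,B_2)$.

A local inverse $\rho$ of $\theta$ of product type carries slices to slices. Hence $B\circ\rho=g\circ B$, where $g$ is an automorphism of the product of two spheres with $\psi\circ g=\psi$. These $g$ form an algebraic group $\mathcal G_0$. By (\ref{nonsep}) its Lie algebra is zero, so it is finite. Let $\mathcal S$ be the variety of pairs $(x,y)\in\C^2\times\C^2$ with $B(y)=g(B(x))$ for some $g\in\mathcal G_0$.

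By Lemmas \ref{cont} and \ref{subst}, for each generic $t$ as above there is $k$ with the following property. For $x$ in an open piece of $\Gamma_t$, the functional $u\mapsto X'u(x)$ on $\Delta^k\O$ is a combination of evaluations at points $y$ with $(x,y)\in\mathcal S$. One value of $k$ serves for uncountably many $t$.

Let $Q(x,y)$ be a polynomial vanishing on $\mathcal S$. The meromorphic function $x\mapsto X'(\Delta^kQ(x,\cdot))(x)$ vanishes on pieces of uncountably many fibers, so it is zero. Consequently, for generic $x\in\D^2$ and all polynomials $f$,
$$X'(\Delta^kf)(x)=\sum_{(x,y)\in\mathcal S}\beta(x,y)f(y).$$
By interpolation, $\beta$ is meromorphic on $\mathcal S\cap(\D^2\times\C^2)$.

The left side is bounded by a multiple of $\sup_{\D^2}|f|$. So $\beta(x,y)=0$ unless $y\in\overline\D^2$. If $\beta\not\equiv0$ on a component belonging to $g$, then $g$ maps $\overline\D^2$ into itself. Having finite order, $g$ is then an automorphism of $\D^2$, and the component is an admissible correspondence of $\phi$.

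On a small ball we therefore have $X'u=\sum c_i\,u\circ\rho_i$ for $u\in\Delta^k\O$. Here the $c_i$ are holomorphic, and the $\rho_i$ are distinct branches of admissible correspondences of product type. Apply (\ref{comm}) with $D=N$ and $u\in\Delta^{k+3}\O$. This gives $\sum[N,c_i](u\circ\rho_i)=0$. Jets at distinct points are independent, so $[N,c_i]=0$ and each $c_i$ is constant. Lemma \ref{recog} with $\eta=\Delta^k$ finishes the proof, since $\mathcal S$ does not depend on $X$.
\end{proof}

\section{The von Neumann algebra $\A_\phi$}

We now assemble the results.

\begin{thm}\label{main}
Let $\phi\in\O$ depend on every variable. Suppose that $\phi$ is not of inner type, or that $n=2$ and $\phi$ is rational. Then $\dim\A_\phi=q(\phi)$. More precisely, one of the following holds.
\begin{itemize}
\item[(a)] $\phi$ has an infinitesimal symmetry, and both numbers are infinite.
\item[(b)] $\phi$ has finitely many admissible correspondences, all of product type, and the operators $\mathcal E_C$ form a basis of $\A_\phi$.
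\end{itemize}
\end{thm}

\begin{proof}
If $\phi$ has an infinitesimal symmetry, apply Lemmas \ref{EC} and \ref{infsym}. Otherwise Theorem \ref{genthm} or Theorem \ref{innthm} gives a finite spanning set of operators $\mathcal E_C$ with $C$ of product type. By the independence in Lemma \ref{EC}, there are no other admissible correspondences.
\end{proof}

The correspondences can be read off from a factorization of the symbol.

\begin{thm}\label{factor}
Let $\phi$ be as in Theorem \ref{main}. There are finite Blaschke products $B_1,\dots,B_n$ and a holomorphic function $\psi$ on $\D^n$ such that
$$\phi=\psi\circ B,\qquad B(z)=(B_1(z_1),\dots,B_n(z_n)),$$
with the following property. The algebra $\A_\phi$ is finite dimensional if and only if the group
$$\mathcal G=\{g\in\operatorname{Aut}(\D^n):\psi\circ g=\psi\}$$
is finite. In that case the admissible correspondences of $\phi$ are exactly the irreducible components of the sets $\{B(w)=g(B(z))\}$, $g\in\mathcal G$.
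\end{thm}

\begin{proof}
We follow Thomson's construction \cite{Th}. Consider the correspondences of the disk that are admissible for all slices of $\phi$ in the $j$-th variable. A nonconstant slice has bounded valence, so there are finitely many of them. Their union is closed under composition and transposition, so it is an equivalence relation. The product of all their branches is a finite Blaschke product $B_j$ whose fibers are the equivalence classes. Hence $\phi=\psi\circ B$.

Each component of $\{B(w)=g(B(z))\}$ with $g\in\mathcal G$ is admissible and of product type. Conversely, let $\rho=(\rho_j(z_{\sigma(j)}))_j$ be a branch of an admissible correspondence of product type. Each $\rho_j$ is a branch of a proper correspondence of the disk. Continuing in one variable at a time, we may replace $\rho_j$ by any other branch $\tilde\rho_j$ and still have a local inverse of $\phi$.

Let $\tau$ be a local inverse of $B_{\sigma(j)}$. Then $\tilde\rho_j\circ\tau\circ\rho_j^{-1}$, acting on the $j$-th variable alone, preserves $\phi$. It is a branch of a proper correspondence, so it preserves $B_j$. This shows that $B_j\circ\rho_j=g_j\circ B_{\sigma(j)}$ for a single-valued holomorphic self-map $g_j$ of $\D$. The same argument for $\rho^{-1}$ shows that $g_j$ is an automorphism. So $B\circ\rho=g\circ B$ with $g\in\mathcal G$.

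Thus $\mathcal G$ is finite exactly when there are finitely many admissible correspondences of product type. Now apply Lemma \ref{infsym} and Theorem \ref{main}.
\end{proof}

\begin{cor}
Let $\phi$ be as in Theorem \ref{main}. Then $M_\phi$ is irreducible if and only if both of the following hold.
\begin{itemize}
\item[(a)] The identity is the only automorphism of $\D^n$ that preserves $\phi$.
\item[(b)] In no variable does $\phi$ factor through a finite Blaschke product of order at least two.
\end{itemize}
\end{cor}

\begin{proof}
If (a) or (b) fails, there is an admissible correspondence other than the diagonal, and Lemma \ref{EC} applies. If both hold, then each $B_j$ in Theorem \ref{factor} has order one and $\mathcal G$ is trivial. So $q(\phi)=1$.
\end{proof}

In several variables $\A_\phi$ need not be abelian, as $z^2+w^2$ shows \cite{DH}. Our last result shows that in the finite dimensional case this can only come from symmetries that permute the variables.

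\begin{cor}
In Theorem \ref{factor}, suppose that $\mathcal G$ is finite and that none of its elements permutes the variables nontrivially. Then $\A_\phi$ is abelian, and $M_\phi$ has exactly $q(\phi)$ minimal reducing subspaces.
\end{cor}

\begin{proof}
The group $\mathcal G$ has a fixed point. Composing the $B_j$ with automorphisms, we move it to the origin. Then $\mathcal G$ consists of rotations of order dividing some $m$. So each admissible correspondence of $\phi$ is a product of admissible correspondences of the Blaschke products $B_j^m$. By Theorem \ref{main},
$$\A_\phi\subset\A_{B_1^m}\otimes\cdots\otimes\A_{B_n^m}.$$
Each factor is abelian by \cite{DPW}. An abelian von Neumann algebra of dimension $q(\phi)$ has exactly $q(\phi)$ minimal projections.
\end{proof}

\end{document}
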